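\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}

\title{\bf Hamilton decompositions of line graphs\\ of Hamiltonian graphs of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the line graph of a Hamiltonian $d$-regular graph is Hamilton decomposable whenever $d\equiv3\pmod4$, $d\in\{5,9\}$, or $d$ is odd and sufficiently large. For these degrees, this removes the hypothesis of a Hamiltonian $3$-factor from a theorem of Bryant, Herke, Maenhaut and Smith. It follows that, with at most finitely many exceptional degrees, every Hamiltonian regular graph has a Hamilton decomposable line graph.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple unless they are called multigraphs. The vertices of the {\em line graph} $L(G)$ are the edges of $G$, two being adjacent when they share an end. A graph is {\em Hamilton decomposable} if its edges can be partitioned into Hamilton cycles. Kotzig \cite{Kot} showed that, for a cubic graph $G$, Hamilton decomposability of $L(G)$ is equivalent to Hamiltonicity of $G$. We are concerned with whether a Hamilton cycle remains sufficient in higher degrees, and prove the following.

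\begin{theorem}\label{main}
There is a constant $d_0$ with the following property. If $G$ is a Hamiltonian $d$-regular graph, and $d\not\equiv1\pmod4$ or $d\le9$ or $d\ge d_0$, then $L(G)$ is Hamilton decomposable.
\end{theorem}

The case $d=3$ is due to Kotzig, and the case of even $d$ to Bryant, Herke, Maenhaut and Smith \cite{BHMS}. The remaining cases follow from Lemmas \ref{reduction}, \ref{large}, \ref{even} and \ref{small}.

For odd $d$, it is shown in \cite{BHMS} that $L(G)$ is Hamilton decomposable if $G$ has a Hamiltonian $3$-factor. That paper settled a conjecture of Bermond \cite{Ber}, following partial results of Jaeger \cite{Jae} and of Muthusamy and Paulraja \cite{MutPau}. Whether a Hamilton cycle alone suffices for odd $d$ is left open in \cite{BHMS} and in \cite{BMS}, and we know of no odd $d\ge5$ for which this had been decided.

The two hypotheses differ for every odd $d\ge5$. Take a $(d-2)$-regular graph with no perfect matching, arrange its vertices in a cyclic order, and connect each vertex to the next through a new copy of $K_{d+1}$ minus an edge, using one edge at each end. Every Hamilton cycle of the resulting $d$-regular graph uses all the connecting edges, so no Hamilton cycle extends to a $3$-factor.

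Theorem \ref{main} falls short of a complete answer. It leaves open the finitely many degrees $d\equiv1\pmod4$ with $13\le d<d_0$, and we have not estimated $d_0$. For each such degree, Lemma \ref{reduction} gives a sufficient condition that can be tested by a finite search.

In outline, the proof is as follows. Let $C$ be a Hamilton cycle of $G$. Most of our Hamilton cycles of $L(G)$ run once around $C$ and collect each other edge of $G$ at one of its two ends. The difficulty is to make the choices at the two ends of each edge agree. For large degrees we make these choices at random, and realise them at each vertex by Hilton's method of amalgamations \cite{Hil}. For the other degrees we use a spanning forest with all degrees odd in place of the perfect matching used in \cite{BHMS}, and build local decompositions that can accommodate a choice passed down this forest. Three ideas in this second argument come from \cite{BHMS}: labelling edges by directed cycles, exchanging the roles of two $2$-factors across a vertex bipartition, and merging cycles by switches along $C$.

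Section \ref{s2} reduces the problem to decompositions of complete graphs and introduces templates. Section \ref{s3} deals with large degrees. Templates of even order at least $6$ are constructed in Section \ref{s4}, and those of orders $1$ to $4$ in Section \ref{s5}.

\section{From local decompositions to Hamilton decompositions}\label{s2}

Throughout, $G$ is a $(2n+1)$-regular graph with $n\ge2$ and with a Hamilton cycle $C$, and $H=G-E(C)$. For $v\in V(G)$, let $a_v$ and $b_v$ be the edges of $C$ at $v$, and let $X_v$ be the set of $2n-1$ edges of $H$ at $v$. Let $K_v$ be the complete subgraph of $L(G)$ on $X_v\cup\{a_v,b_v\}$. The graphs $K_v$ decompose $L(G)$. The next lemma is immediate.

\begin{lemma}\label{follow}
For each $v$ let $P_v$ be an $a_v,b_v$-path in $K_v$. If each edge of $H$ is a vertex of exactly one of these paths, then their union is a Hamilton cycle of $L(G)$.
\end{lemma}

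\begin{lemma}\label{cut}
There are a partition $\{U,U'\}$ of $V(H)$, a spanning forest $J$ of $H$, and an orientation of $H-E(J)$ such that
\begin{itemize}
\item[$(1)$] every vertex has odd degree in $J$, and every edge of $J$ joins $U$ to $U'$;
\item[$(2)$] the indegree of each vertex equals its outdegree; and
\item[$(3)$] no directed cycle lies within $U$ or within $U'$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\{U,U'\}$ so that the set $D$ of edges between $U$ and $U'$ is as large as possible, and let $N=E(H)\setminus D$. For $W\subseteq V(H)$, let $d_D(W)$ and $d_N(W)$ count the edges of $D$ and of $N$ with exactly one end in $W$. Then $d_N(W)\le d_D(W)$, since otherwise moving every vertex of $W$ to the other side would enlarge $D$.

Orient $N$ acyclically, and let $\beta(v)$ be the indegree of $v$ minus its outdegree. For every $W$ we have $\sum_{v\in W}\beta(v)\le d_N(W)\le d_D(W)$. By the max-flow min-cut theorem, there is an integral flow on $D$ with at most one unit on each edge and with net outflow $\beta(v)$ at each $v$. Choose such a flow so that the set $J$ of edges of $D$ carrying no flow is minimal. Then $J$ is a forest, as otherwise we could send a unit of flow around one of its cycles.

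Orienting $D\setminus J$ along the flow gives (2), and (3) holds because $N$ is acyclic. All degrees in $H$ are odd, so (2) implies (1).
\end{proof}

Let $m\ge1$, let $\Gamma$ be a set of $2m$ colours, and let $K$ be the complete graph on $\{1^0,1^1,\ldots,m^0,m^1,c\}$. A {\em template of order $m$} consists of $m$-subsets $T_1,\ldots,T_m$ of $\Gamma$, and a non-empty family $\F$ of $m$-subsets of $\Gamma$ closed under complementation, with the following property. For each $I\subseteq\{1,\ldots,m\}$ and each $S\in\F$, there is a decomposition of $K$ into a Hamilton path $Z$ and paths $P_\gamma$, $\gamma\in\Gamma$, each having at least one vertex, such that, writing $\Gamma(x)=\{\gamma:x\in V(P_\gamma)\}$,
\begin{itemize}
\item[(T1)] $Z$ is obtained from the path $1^0,1^1,2^0,2^1,\ldots,m^0,m^1$ by inserting $c$ at an end, or between $i^1$ and $(i+1)^0$ for some $i$;
\item[(T2)] $\Gamma(i^0)=T_i$ and $\Gamma(i^1)=\Gamma\setminus T_i$ for $i\in I$; and
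\item[(T3)] $\Gamma(c)=S$, and $\Gamma(i^0),\Gamma(i^1)\in\F$ for $i\notin I$.
\end{itemize}
We call this an {\em $(I,S)$-decomposition}.

\begin{lemma}\label{reduction}
If there is a template of order $m$, then the line graph of every Hamiltonian $(2m+3)$-regular graph is Hamilton decomposable.
\end{lemma}

\begin{proof}
Here $n=m+1$. Take $U$, $U'$, $J$ and the orientation from Lemma \ref{cut}, and call the oriented edges {\em arcs}. Each vertex has outdegree at most $m$. Add loops to make every indegree and outdegree equal to $m$, and use K\"onig's edge-colouring theorem to split the resulting digraph into $m$ directed $2$-factors. Label the arcs $1,\ldots,m$ accordingly, and discard the loops. If $I_v$ is the set of labels at $v$, then for each $i\in I_v$ exactly one arc labelled $i$ enters $v$ and exactly one leaves $v$.

Root each component of $J$, and identify $X_v$ with $V(K)$ as follows. For $i\in I_v$, the arc labelled $i$ entering $v$ is $i^0$ and the one leaving $v$ is $i^1$. The edge of $J$ from $v$ to its parent is $c$ (if $v$ is a root, any edge of $J$ at $v$ will do). The other edges of $J$ at $v$ are identified arbitrarily with the vertices $i^0,i^1$, $i\notin I_v$.

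Working away from the roots, choose an $(I_v,S_v)$-decomposition on each $X_v$. At a root, $S_v\in\F$ is arbitrary. At any other vertex, $S_v$ is the complement of the set $\Gamma(x)$ already assigned, at the parent of $v$, to the edge $x$ joining $v$ to its parent. This set is in $\F$ by (T3). By this choice and (T2), each edge of $H$ receives complementary sets of colours at its two ends.

A vertex of $K$ has degree $2m$ and lies on $m+1$ of the paths, including $Z$. It is therefore an end of a path exactly twice, where a path with one vertex counts twice. So the multigraph with one edge joining the ends of each path is $2$-regular. Orienting its cycles directs the paths so that each vertex is the first vertex of one path and the last vertex of one path. Join $a_v$ to each first vertex and $b_v$ to each last vertex. This decomposes $K_v-a_vb_v$ into $a_v,b_v$-paths. We may also {\em reverse} $v$, that is, interchange $a_v$ and $b_v$ in all of these paths. Whichever vertices are reversed, Lemma \ref{follow} shows that each colour in $\Gamma$ gives a Hamilton cycle of $L(G)$.

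The remaining edges of $K_v$ form a Hamilton cycle of $K_v$, consisting of the extension of $Z$ and the edge $a_vb_v$. Call its edges $a_vb_v$ and $i^0i^1$ ($i\in I_v$) {\em short}, and its other edges {\em long}. For $v\in U$ colour the long edges red and the short edges blue, and for $v\in U'$ do the opposite. In $K_v$, an arc or an edge of $C$ meets one long and one short edge, while an edge of $J$ meets two long edges. As edges of $J$ join $U$ to $U'$, the red edges form a $2$-factor of $L(G)$, and so do the blue edges.

We claim that every red cycle contains an edge of $C$ as a vertex. Suppose that one does not. It contains an arc, and we traverse it so that this arc is passed from tail to head. Suppose the cycle enters $K_v$ at $i^0$, where $i\in I_v$. If $v\in U'$, then it continues to $i^1$. If $v\in U$, then it runs backwards along $Z$ to $j^1$, where $j$ is the largest element of $I_v$ below $i$; there is such an element because the cycle avoids $a_v$ and $b_v$. In both cases it leaves $v$ along an outgoing arc. Thus the labels along the cycle never increase, and they decrease at every visit to $U$. Hence the cycle traces a closed directed walk within $U'$, contrary to Lemma \ref{cut}. The claim follows, and the same argument applies to blue cycles.

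Finally, choose the reversed vertices so as to minimise the total number of red and blue cycles. Suppose there are two or more red cycles. By the claim, there is a vertex $v$ such that $a_v$ and $b_v$ lie on different red cycles. Then $a_vb_v$ is not red, so $v\in U$. Reversing $v$ replaces two red edges $a_vx$ and $b_vy$ with $a_vy$ and $b_vx$, and changes no other red or blue edge. This merges two red cycles, a contradiction. So the red $2$-factor is a Hamilton cycle, and by symmetry so is the blue one.
\end{proof}

\section{Regular graphs of large odd degree}\label{s3}

We use the following three results. The first sharpens a theorem of Hind, Molloy and Reed \cite{HMR}.

\begin{theorem}[Molloy and Reed \cite{MR}]\label{frugal}
Every graph of sufficiently large maximum degree $\Delta$ has a proper vertex colouring with $\Delta+1$ colours in which no colour appears more than $50\log\Delta/\log\log\Delta$ times in any neighbourhood.
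\end{theorem}

\begin{theorem}[Lang and Postle \cite{LP}]\label{linear}
Suppose that a graph has sufficiently large maximum degree $\Delta$, and that each edge has a list of at least $\Delta/2+3\sqrt\Delta\log^4\Delta$ colours. Then the edges can be coloured from their lists so that each colour class is a union of vertex-disjoint paths.
\end{theorem}

A family of sets is {\em laminar} if any two of its members are disjoint or nested.

\begin{lemma}[Nash-Williams \cite{NW}]\label{laminar}
Given two laminar families of subsets of a finite set and a positive integer $k$, there is a subset that contains $\lfloor|P|/k\rfloor$ or $\lceil|P|/k\rceil$ elements of each member $P$ of either family.
\end{lemma}

The next lemma is a standard form of Hilton's amalgamation argument \cite{Hil}. We include a proof because our colour classes need not be spanning.

\begin{lemma}\label{detach}
Let $M$ be an edge-coloured multigraph in which each vertex $x$ has a positive integer weight $k_x$ and exactly $\binom{k_x}2$ loops. Suppose that
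\begin{itemize}
\item[$(1)$] distinct vertices $x,y$ are joined by exactly $k_xk_y$ edges whenever $k_x\ge2$; and
\item[$(2)$] in each colour, each vertex $x$ has degree $0$ or $2k_x$, and the edges of that colour form a connected multigraph.
\end{itemize}
Then each $x$ with $k_x\ge2$ can be split into $k_x$ new vertices so that each new vertex is joined by exactly one edge to every other vertex, and each colour class becomes a cycle through all the vertices arising from those it met in $M$.
\end{lemma}

\begin{proof}
Let $k=k_x\ge2$. For each colour present at $x$, cut an Euler tour of that colour at its visits to $x$. This gives $k$ closed trails, and each trail determines a pair of half-edges at $x$. These pairs, together with the sets of all half-edges at $x$ of a given colour, form a laminar family. A second laminar family is obtained by partitioning the half-edges at $x$ according to the other end of their edge. Take the subset given by Lemma \ref{laminar}, and move its half-edges to a new vertex $x'$.

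The vertex $x'$ receives at most one half-edge from each pair, and so has no loops. It receives exactly two half-edges of each colour present at $x$. These come from two different trails, each of which still ends at $x$, so each colour stays connected. Also, $x'$ is joined to each other vertex $y\ne x$ by $k_y$ edges, and to $x$ by $k-1$ edges. Give $x'$ weight $1$ and $x$ weight $k-1$. The hypotheses still hold, and repeating this step proves the lemma.
\end{proof}

\begin{lemma}\label{large}
If $n$ is sufficiently large, then the line graph of every Hamiltonian $(2n+1)$-regular graph is Hamilton decomposable.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a set of $2n$ colours, partitioned into $n$ pairs $\{\gamma,\gamma^*\}$. For each vertex $w$ and each $e\in X_w$ we shall choose a set $S_w(e)\subseteq\Gamma$, with complementary sets at the two ends of each edge. We then decompose each $K_w$ into $a_w,b_w$-paths indexed by $\Gamma$, so that $e$ lies on path $\gamma$ exactly when $\gamma\in S_w(e)$. By Lemma \ref{follow} this suffices. We write $x\approx y$ for $x=y+o(n)$, where all error terms are uniform in $G$ and $w$.

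\medskip\noindent{\bf Step 1: choosing the sets.}
Orient $H$ so that all indegrees and outdegrees are $n-1$ or $n$. Let $\kappa:V(H)\to\Gamma$ be a colouring given by Theorem \ref{frugal}. Make the following random choices, independently for each vertex $v$.

Put $A_v(\kappa(v))=\emptyset$ and $A_v(\kappa(v)^*)=\{1,2,3,4\}$. For each other pair $\{\gamma,\gamma^*\}$, independently, let $A_v(\gamma)$ be a uniformly random $2$-subset of $\{1,2,3,4\}$, and let $A_v(\gamma^*)$ be its complement. Then give each arc $e$ leaving $v$ a {\em type} $\tau$, chosen independently and uniformly from $A_v(\kappa(w))$, where $w$ is the head of $e$. This set is non-empty because $\kappa$ is proper. Put
$$S_v(e)=\{\gamma:\tau\in A_v(\gamma)\},\qquad S_w(e)=\Gamma\setminus S_v(e).$$
Each of these sets contains one colour from each pair. Moreover $\kappa(v)\notin S_v(e)$ and $\kappa(w)\notin S_w(e)$.

Now fix $w$, and write $a,b,A,S,\kappa$ for $a_w,b_w,A_w,S_w,\kappa(w)$. Let $k_i$ be the number of arcs of type $i$ leaving $w$, and let $Y=\{y_1,\ldots,y_r\}$ be the set of arcs entering $w$. Call the colours other than $\kappa,\kappa^*$ {\em ordinary}. Number their pairs $1,\ldots,n-1$, and call the colours in the first $\lfloor n/10\rfloor$ pairs {\em reserved}. (All these numberings are fixed before the random choices.) The ordinary colours fall into six {\em blocks} $B_{ij}=\{\gamma:A(\gamma)=\{i,j\}\}$. For $1\le j\le r-1$, let $\alpha_j$ and $\beta_j$ be the colours of the $j$th pair that lie in $S(y_{j+1})$ and $S(y_j)$ respectively. We require the following, for each type $i$, each block $B$, and all distinct $y,y'\in Y$.
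\begin{itemize}
\item[(P1)] $k_i\approx n/4$ and $|B|\approx n/3$.
\item[(P2)] Each ordinary colour lies in $\approx n/2$ of the sets $S(y_1),\ldots,S(y_r)$.
\item[(P3)] $S(y)\cap B$ has $\approx n/6$ colours, of which $\approx n/60$ are reserved.
\item[(P4)] $S(y)\cap S(y')\cap B$ has $\approx3n/40$ unreserved colours.
\item[(P5)] $B$ contains $\approx n/6$ of the $\alpha_j$ and $\approx n/6$ of the $\beta_j$.
\end{itemize}

Each arc leaving $w$ has type $i$ with probability $1/4$. Group these arcs according to the pair containing the colour of their head. The groups have size $O(\log n)$, and their contributions to $k_i$ are independent.

Next, let $y\in Y$ have tail $v$. For each ordinary pair not containing $\kappa(v)$, the member of the pair that lies in $S(y)$ is uniformly random. These choices are mutually independent over all such $y$ and all such pairs, and they are independent of $A$. Each $y$ has at most one exceptional ordinary pair, and each pair is exceptional for $O(\log n)$ arcs $y$.

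Hence the quantities in (P1)--(P5) have the stated expectations up to $O(\log n)$. By Hoeffding's inequality, the probability that any of them deviates by more than $n^{2/3}$ is at most $\exp(-n^{1/4})$. This event depends only on the choices made at $w$ and at its neighbours, so it is mutually independent of the corresponding events at all but $O(n^2)$ vertices. By the Lov\'asz Local Lemma, we may assume that (P1)--(P5) hold at every $w$.

\medskip\noindent{\bf Step 2: colouring the edges within $Y\cup\{a,b\}$.}
Give $ab$ colour $\kappa$. Give the path $a,y_1,\ldots,y_{r-1}$ and the edge $y_rb$ colour $\kappa^*$. For $1\le j\le r-1$, give $ay_{j+1}$ colour $\alpha_j$ and give $by_j$ colour $\beta_j$. For ordinary $\gamma$, let $Y_\gamma$ consist of those $y$ with $\gamma\in S(y)$ that are not joined to $a$ or $b$ in colour $\gamma$. All further edges of colour $\gamma$ will lie within $Y_\gamma$. Note that $|Y_\gamma|\approx n/2$, and that each $y$ belongs to $Y_\gamma$ for all but at most two ordinary $\gamma\in S(y)$.

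Treat the reserved colours $\gamma$ in turn. At each vertex, at most $n/5+2$ edges within $Y$ have been coloured. By Dirac's theorem, the uncoloured edges within $Y_\gamma$ therefore contain a Hamilton cycle of $Y_\gamma$. Delete one edge of this cycle, and give the resulting path colour $\gamma$. At most $2n/15$ vertices have already been an end of three of these paths, so we can choose the deleted edge to avoid them. Thus each vertex is an end of at most three of the paths.

The graph $R$ of edges that are still uncoloured has all degrees $\approx4n/5$. Each $Y_\gamma$ induces a subgraph of $R$ with minimum degree at least $3n/10-o(n)$. Assign each edge of $R$ to a random block, and let $R_B$ consist of the edges assigned to $B$. By Hoeffding's inequality, we may assume that all degrees in each $R_B$ are $\approx2n/15$, and that $Y_\gamma$ spans at least $n^2/100$ edges of $R_B$ for each $\gamma\in B$.

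Give an edge of $R_B$ the list of unreserved $\gamma\in B$ for which $Y_\gamma$ contains both its ends. By (P4) the lists have size $\approx3n/40$, and $3/40>1/15$. So Theorem \ref{linear} colours $R_B$ from these lists, with each colour forming disjoint paths.

We can also ensure that each unreserved $\gamma\in B$ is used at least $n/1000$ times on $R_B$. Suppose that $\gamma$ is used fewer times. At most $n^2/1000+o(n^2)$ edges within $Y_\gamma$ meet an edge of colour $\gamma$. The colours of $B$ that are used at most $n/1000+1$ times account for fewer than $n^2/1000$ edges. So some edge of $R_B$ within $Y_\gamma$ is of neither kind, and we recolour it $\gamma$. Repeating this achieves our aim.

Every ordinary colour now forms a union of disjoint paths with at least $n/1000$ edges.

\medskip\noindent{\bf Step 3: distributing the missing degrees.}
Let $\deg_\gamma$ denote degree in colour $\gamma$ so far. Give each $y\in Y$ exactly $2-\deg_\gamma(y)$ {\em slots} of each colour $\gamma\in S(y)$. Give each $x\in\{a,b\}$ exactly $1-\deg_\gamma(x)$ slots of each colour $\gamma\ne\kappa$. Each vertex then has $2n-1-r=k_1+k_2+k_3+k_4$ slots. The only slots of colour $\kappa^*$ are one at $y_{r-1}$ and one at $y_r$.

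Each vertex has $\approx n/6$ slots with colours in any given block $B$. For $a$ and $b$ this follows from (P1) and (P5). For $y\in Y$ it follows from (P3), since
$$2\cdot\frac n6-2\cdot\frac n{60}-\frac{2n}{15}=\frac n6.$$
For ordinary $\gamma$, the number $s_\gamma$ of slots of colour $\gamma$ is even, and by (P2) and Step 2 it is at most $n-n/500+o(n)$. Also $\sum_{\gamma\in B}s_\gamma=n^2/6+o(n^2)$.

We now give each slot of colour $\gamma$ a type from $A(\gamma)$, so that each vertex has exactly $k_i$ slots of type $i$. The two slots of colour $\kappa^*$ get type $1$. At each vertex, we first decide how many slots from each block get each type. Dividing each block in half gives every type $\approx k_i$ slots. A surplus of type $i$ can be transferred to type $j$ within $B_{ij}$, so changes of size $o(n)$ make the totals exact. We then allocate these numbers of types to the slots of each block uniformly at random, independently for different vertices. Let $s_{\gamma,i}$ count the slots of colour $\gamma$ and type $i$. By Hoeffding's inequality, we may assume that $s_{\gamma,i}\approx s_\gamma/2$ for all ordinary $\gamma$ and all $i\in A(\gamma)$.

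\medskip\noindent{\bf Step 4: completing the decomposition.}
Build a multigraph $M$ from the coloured graph of Step 2 as follows. Delete the edge $ab$, and add an auxiliary edge $ab$ in each colour other than $\kappa$. Give the existing vertices weight $1$, and add vertices $u_1,\ldots,u_4$ of weights $k_1,\ldots,k_4$. For each slot of colour $\gamma$ and type $i$, join its vertex to $u_i$ by an edge of colour $\gamma$.

For $\gamma\in B_{ij}$, put $t_\gamma=\min(2k_i-s_{\gamma,i},\,2k_j-s_{\gamma,j})$. Then $t_\gamma\approx(n-s_\gamma)/2$. Hence $t_\gamma\ge2$ and
$$\sum_{\gamma\in B_{ij}}t_\gamma=\frac{n^2}{12}+o(n^2),\qquad\mbox{whereas}\qquad k_ik_j=\frac{n^2}{16}+o(n^2).$$
Since $s_{\gamma,i}\equiv s_{\gamma,j}\pmod2$, we can choose integers $e_\gamma$ with $1\le e_\gamma\le t_\gamma$ and $e_\gamma\equiv s_{\gamma,i}\equiv s_{\gamma,j}\pmod2$ whose sum over $B_{ij}$ is $k_ik_j-1$ or $k_ik_j-2$. Join $u_i$ to $u_j$ by $e_\gamma$ edges of each colour $\gamma\in B_{ij}$, and by one or two edges of colour $\kappa^*$, making $k_ik_j$ edges in all.

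At this point $u_i$ has degree $k_i(2n+1-k_i)$, which is even. Its degree in each ordinary colour is even and at most $2k_i$. So its degree in colour $\kappa^*$ is also even, and this degree is at most $8$. Add loops at $u_i$ to raise its degree to $2k_i$ in each of the $n$ colours $\gamma$ with $i\in A(\gamma)$. The number of loops added is
$$\tfrac12\bigl(2nk_i-k_i(2n+1-k_i)\bigr)=\binom{k_i}2.$$

Each colour class of $M$ is connected. Indeed, for $\gamma\ne\kappa$, every path of colour $\gamma$ from Step 2 has a slot, and the vertices $u_i$ with $i\in A(\gamma)$ are pairwise adjacent in colour $\gamma$. So Lemma \ref{detach} applies. Identify the $k_i$ vertices obtained from $u_i$ with the arcs of type $i$ leaving $w$, delete the auxiliary edges, and restore $ab$ in colour $\kappa$. This is the required decomposition of $K_w$.
\end{proof}

\section{Templates of even order}\label{s4}

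\begin{lemma}\label{even}
There is a template of order $m$ for each even $m\ge6$.
\end{lemma}

\begin{proof}
Let $m=2h$. We index the vertices of $K-c$ as $x^0,x^1$ with $x\in\Z_{2h}$. An ordering $x_1,\ldots,x_m$ of $\Z_{2h}$, given below, takes the place of $1,\ldots,m$ in (T1).

We start from Walecki's decomposition of the complete graph on $\Z_{2h}$ into the Hamilton paths
$$Q_j=[j,\ j+1,\ j-1,\ j+2,\ \ldots,\ j+h],\qquad 0\le j<h.$$
The edges of $Q_j$ are the pairs with sum $2j$ or $2j+1$. Let $\Gamma=\{0,\ldots,h-1\}\times\Z_2^2$. For each $j$ and $x$ we shall choose a non-constant affine function $f_{j,x}:\Z_2^2\to\Z_2$, so that vertices adjacent in $Q_j$ get functions with different linear parts. Let $P_{j,z}$ be the path obtained from $Q_j$ by replacing each $x$ with $x^{f_{j,x}(z)}$. For each edge $xy$ of $Q_j$, the map $z\mapsto(f_{j,x}(z),f_{j,y}(z))$ is a bijection. So the paths $P_{j,z}$ decompose the graph obtained from $K-c$ by deleting the edges $x^0x^1$.

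\medskip\noindent{\bf Inserting $c$.}
The ordering will have a marked gap, between $x_p$ and $x_{p+1}$ say. Define $m$ {\em links}: the edges $x_ix_{i+1}$ with $i\ne p$, and the single vertices $x_1$ and $x_m$. An edge {\em belongs} to the path $Q_j$ containing it, and a single vertex belongs to the path $Q_j$ having it as an end. A link belonging to $Q_j$ can be {\em used in colour $(j,z)$} as follows.
\begin{itemize}
\item For $x_ix_{i+1}$, we require $f_{j,x_i}(z)=1$ and $f_{j,x_{i+1}}(z)=0$, and replace the edge $x_i^1x_{i+1}^0$ of $P_{j,z}$ with the path $[x_i^1,c,x_{i+1}^0]$.
\item For $x_1$, we require $f_{j,x_1}(z)=0$, and extend $P_{j,z}$ by the edge $x_1^0c$.
\item For $x_m$, we require $f_{j,x_m}(z)=1$, and extend $P_{j,z}$ by the edge $x_m^1c$.
\end{itemize}
If the $m$ links are used in distinct colours, then the edges of $K$ not in any $P_{j,z}$ form the path
$$Z=[x_1^0,x_1^1,\ldots,x_p^0,x_p^1,c,x_{p+1}^0,x_{p+1}^1,\ldots,x_m^0,x_m^1],$$
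and (T1) holds.

\medskip\noindent{\bf The ordering.}
We specify the ordering, with the gap shown by a bar, and arrange the paths $Q_j$ in {\em couples}. When $h$ is odd, $Q_0$ is left uncoupled.
\begin{itemize}
\item If $h$ is even, the ordering is $0,-2,-4,\ldots,2\mid-1,-3,\ldots,1$, and the couples are $\{Q_{2i},Q_{2i+1}\}$. The links are $0$, $1$, and the edges $\{y-1,y+1\}$ with $y\ne0,1$. The last of these belongs to $Q_j$ where $j\equiv y\pmod h$.
\item If $h\ge5$ is odd, the ordering is $0,-1,-2,\ldots,h+1\mid1,2,\ldots,h$, and the couples are $\{Q_j,Q_{j+(h-1)/2}\}$ for $1\le j\le(h-1)/2$. The links are $0$, $h$, and the edges $\{y,y+1\}$ with $y\ne0,h$. Again the last of these belongs to $Q_j$ where $j\equiv y\pmod h$.
\item If $h=3$, the ordering is $0,2,1\mid4,5,3$, and the couple is $\{Q_1,Q_2\}$. The links are $0$, $3$, and the edges $02,21,45,53$, which all belong to $Q_1$.
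\end{itemize}
Exactly four links belong to the paths of each couple, and for $h\ge4$ these four links are pairwise disjoint. For odd $h$, the links belonging to $Q_0$ are its ends $x_1=0$ and $x_m=h$.

Each couple has the form $\{Q_j,Q_{j+\delta}\}$ with $1\le\delta<h/2$. The graph $Q_j\cup Q_{j+\delta}$ has a proper $3$-colouring whose classes are the translates by $j$ of
$$\{1,\ldots,\delta\}\cup\{h+1,\ldots,h+\delta\},\qquad\{\delta+1,\ldots,h\},\qquad\{h+\delta+1,\ldots,2h\}.$$
Indeed, no two distinct elements of one of these sets have sum $0$, $1$, $2\delta$ or $2\delta+1$ in $\Z_{2h}$.

For each couple, call the colours $(j,z)$ and $(j+\delta,z)$ {\em partners}. If $h$ is odd, also call $(0,(z_1,0))$ and $(0,(z_1,1))$ partners. Let $\F$ consist of the sets containing exactly one colour from each pair of partners. Fix $I\subseteq\Z_{2h}$ and $S\in\F$.

\medskip\noindent{\bf The functions for a couple.}
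Identify the three classes of the $3$-colouring with the three non-zero linear forms on $\Z_2^2$, and let $\lambda_x$ be the form assigned to $x$. Assign the four elements $z\in\Z_2^2$ bijectively to the four links of the couple. Choose $g_x\in\{\lambda_x,\lambda_x+1\}$ so that the requirements for using each link with its assigned $z$ are met by the functions $g_x$. For $h\ge4$ this is possible because the links are disjoint. For $h=3$ we have $\lambda_2=\lambda_5$, and it suffices to give the two links at $2$ elements on which $\lambda_2$ differs; the same is then true of the two links at $5$. These choices are made independently of $I$ and $S$.

For $x\in I$, put $f_{j,x}=f_{j+\delta,x}=g_x$. For $x\notin I$, let one of these two functions be $g_x$ and the other $g_x+1$. The links of the couple that contain $x$, if there are any, all belong to the same path, and we give $g_x$ to that path. Now use each link with its assigned $z$.

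Consider the two paths of a pair of partners. For $x\in I$ they contain the same member of $\{x^0,x^1\}$, for $x\notin I$ they contain different members, and exactly one of them contains $c$. By exchanging the names of the two paths if necessary, we may assume that the one containing $c$ has its colour in $S$. This does not alter $\Gamma(x^0)$ or $\Gamma(x^1)$ for any $x\in I$.

\medskip\noindent{\bf The functions for $Q_0$ when $h$ is odd.}
Give the internal vertices of $Q_0$ the functions $z_2$ and $z_1+z_2$ alternately. The set $S$ contains one colour $(0,u)$ with $u_1=0$ and one colour $(0,u')$ with $u'_1=1$. We use the link $x_1$ in colour $(0,u)$ and the link $x_m$ in colour $(0,u')$.

Let $x\in\{x_1,x_m\}$. If $x\in I$, put $f_{0,x}(z)=z_1$, which meets the requirement for the link $x$. If $x\notin I$, take whichever of $z_2$ and $z_1+z_2$ was not given to the neighbour of $x$ in $Q_0$, and add a constant so that the requirement is met. Then $f_{0,x}$ does not depend on $I$ or $S$ when $x\in I$, and it takes different values on partners when $x\notin I$.

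\medskip
We have $\Gamma(c)=S$. For $x\notin I$, both $\Gamma(x^0)$ and $\Gamma(x^1)$ lie in $\F$. For $x\in I$, they are complementary $m$-sets that depend only on $x$, and we take $T_x=\Gamma(x^0)$. Thus (T2) and (T3) hold.
\end{proof}

\section{Templates for small degree cases}\label{s5}

\begin{lemma}\label{small}
There is a template of order $m$ for each $m\in\{1,2,3,4\}$.
\end{lemma}

\begin{proof}
Write $2i-1$ for $i^0$ and $2i$ for $i^1$. The colours are the following subsets of $\{1,\ldots,2m\}$.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$m$&colours\\
\hline
1&$1,\ 2$\\
2&$13,\ 14,\ 23,\ 24$\\
3&$135,\ 235,\ 245,\ 246,\ 146,\ 136$\\
4&$1357,\ 2457,\ 2367,\ 2358,\ 1467,\ 1458,\ 1368,\ 2468$\\
\hline
\end{tabular}
\end{center}
Let $S_s$ be the set of colours containing $s$. The sets $S_{2i-1}$ and $S_{2i}$ are complementary $m$-sets. Put $T_i=S_{2i-1}$ and $\F=\{S_1,\ldots,S_{2m}\}$.

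For each $s$, it suffices to decompose $K$ into a path $Z$ satisfying (T1) and paths $P_\gamma$, where $P_\gamma$ has vertex set $\gamma\cup\{c\}$ if $s\in\gamma$ and vertex set $\gamma$ otherwise. This is an $(I,S_s)$-decomposition for every $I$. The map $x\mapsto2m+1-x$ permutes the colours and preserves (T1), so we need only treat one value from each pair $\{s,2m+1-s\}$. The decompositions are listed below, with each path written as its sequence of vertices.
\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
$m$&$s$&$Z$&paths $P_\gamma$, in the above order of colours\\
\hline
1&1&$12c$&$1c,\ 2$\\
\hline
2&1&$12c34$&$c13,\ 14c,\ 23,\ 24$\\
&2&$c1234$&$13,\ 14,\ 2c3,\ 24c$\\
\hline
3&1&$12c3456$&$315c,\ 235,\ 524,\ 264,\ 614c,\ 36c1$\\
&3&$1234c56$&$351c,\ 52c3,\ 542,\ 264,\ 416,\ 136c$\\
&5&$123456c$&$c153,\ 3c25,\ 5c42,\ 264,\ 416,\ 631$\\
\hline
4&1&$12c345678$&$c1573,\ 5247,\ 7236,\ 2853,\ 17c64,\ 814c5,\ 6138c,\ 2684$\\
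&2&$c12345678$&$7135,\ 275c4,\ 26c73,\ 52c38,\ 6147,\ 1584,\ 1863,\ c8246$\\
&3&$1234c5678$&$c1753,\ 7245,\ 26c73,\ 52c38,\ 6147,\ 1584,\ c8136,\ 2864$\\
&4&$12c345678$&$3175,\ 5c472,\ 6237,\ 2538,\ 416c7,\ c1584,\ 1863,\ c8246$\\
\hline
\end{tabular}
\end{center}
In each row, every edge of $K$ occurs exactly once.
\end{proof}

\end{document}
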